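\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mw}{\mathbb{M}_{\rm w}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}

\title{A counting proof of the uniqueness of typical geodesics\\
in random maps of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miermont proved that in every scaling limit of Boltzmann bipartite
quadrangulations of fixed genus, almost every pair of points is joined by a
single geodesic. We give a short proof by double counting. When two distant
routes between two vertices are both nearly shortest, adding a path to the
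labeled map that encodes the quadrangulation produces, in many ways, a
quadrangulation with two sources whose delay is almost prescribed. Such delays
are rare. The only scaling limit we use is that of labeled plane trees.
\end{abstract}

\noindent{\bf Keywords.} Random maps, scaling limits, geodesics, labeled trees.

\medskip

\noindent{\bf MSC.} 60C05; 05C30; 60F05

\section{Introduction}

\subsection{Motivation}

Two typical vertices of a large random quadrangulation are joined by a great
many geodesics, but Bouttier \& Guitter \cite{BG} found that in the planar case
these stay close to one another. The main theorem of Miermont
\cite[Theorem 3]{Mi} says that in the scaling limit, and in any genus, only one
geodesic is left. The difficulty is that a geodesic of the limit space need not
be a limit of discrete geodesics. One has to control all the paths whose length
is optimal up to an error that is small compared with the diameter.

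The proof in \cite{Mi} builds a bijection between quadrangulations with several
delayed sources and labeled maps with several faces, and determines the scaling
limits of these labeled maps. With two sources, geodesics cross the interface
between the two faces where its label is minimal, and in the limit this minimum
is attained once. Bettinelli \cite[Section 5.1]{Be16} follows this method for
quadrangulations of fixed size on general surfaces, and Curien, Miermont \&
Riera \cite{CMR} adapt it to maps with large faces. In the planar case, Le Gall
\cite{LG} gave an independent proof, which describes all the geodesics to the
root and rests on fine estimates for the Brownian snake and the volume of balls.

We replace the analysis of the interface by the pigeonhole principle. Take a
quadrangulation with about $L^4$ faces, so that distances are of order $L$, and
encode it from a vertex $x$ by a labeled map with one face. Suppose that two
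distant routes from $y$ to $x$ are optimal up to $\delta L$. We cut the face in
two by a path, with trees along it, which separates these routes. The new
labeled map encodes a quadrangulation with two sources $x_1,x_2$ and a delay, in
which one route leads to $x_1$ and the other to $x_2$. Since both routes were
nearly optimal, the delay equals $d(y,x_2)-d(y,x_1)$ up to $\delta L$. This
leaves only a fraction $O(\delta)$ of the possible delays. Counting the ways to
add and to remove the path then shows that, outside an exceptional set of
irregular maps, the initial situation has probability $O(\delta)$.

Maps with two faces therefore enter only through an injection into
quadrangulations. We need neither the surjectivity of the two-source
correspondence, nor the scaling limit of maps with two faces, nor any property
of the minimum of a Brownian path.

Several ingredients are borrowed. Delayed sources, and the idea of letting the
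delay vary, come from \cite{Mi}. Lemma \ref{closure} is the easier direction of
\cite[Theorem 4]{Mi}, and we reprove it by Schaeffer's argument, as in
\cite{CMS}. Chapuy \cite{Ch} counted labeled maps with two faces through
bipointed quadrangulations for another purpose. The decomposition along a scheme
is that of \cite{CMS}. Proposition \ref{rough} is a weak substitute, with a
direct proof, for the one-face limit theorems of \cite{Mi,Be10}. Finally, ruling
out ties by means of a free parameter is a familiar principle, found in the
isolation lemma \cite{MVV} and in Liouville quantum gravity \cite{MQ}. What we
believe to be new is the insertion argument of Section \ref{sec:main}.

\subsection{Maps}

A map of genus $g$ is a cellular embedding of a finite graph in the closed
oriented surface of genus $g$, up to orientation-preserving homeomorphism. It is
rooted if a half-edge is distinguished. The corners of each face are cyclically
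ordered along its contour, and we write $[c,c']$ for the contour interval from
$c$ to $c'$. Each half-edge is preceded by one corner in this order.

Fix $g\geq0$. Let $\bQ_g$ be the set of rooted bipartite quadrangulations of
genus $g$, and $\bQ_g^n$ the subset of those with $n$ faces. An element $\bq$ of
$\bQ_g^n$ has $V_\bq=n+2-2g$ vertices. We write $d_\bq$ for its graph distance
and $\mu_\bq$ for the uniform probability on its vertex set $V(\bq)$.

\subsection{Weighted metric spaces}

Let $\mw$ be the set of compact metric spaces carrying a Borel probability
measure, up to measure-preserving isometry. It is Polish for the
Gromov--Hausdorff--Prokhorov topology. When a sequence converges in $\mw$, its
terms and its limit can be embedded in one compact metric space, in such a way
that the sets converge for the Hausdorff distance and the measures converge
weakly. We write $r\X$ for the space $\X$ with distances multiplied by $r$, and
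we set $\X_\bq=(V(\bq),d_\bq,\mu_\bq)$.

\subsection{Main result}

As in \cite{Mi}, for $\beta>0$ let $\QQ_g^{(\beta)}$ be the probability on
$\bQ_g$ that gives $\bq\in\bQ_g^n$ a mass proportional to
$$V_\bq^{\nu}\,12^{-n}e^{-\beta V_\bq},\qquad
\text{where $\nu=2$ if $g=0$, and $\nu=0$ if $g\geq1$.}$$

\begin{thm}[Miermont]\label{main}
Let $g\geq0$ and $\beta>0$. Let $\mathscr S$ be a probability measure on
$\mw\times(0,\infty)$ which is the weak limit, along a sequence $a\to\infty$, of
the laws of $(a^{-1/4}\X_\bq,a^{-1}V_\bq)$ under $\QQ_g^{(\beta/a)}$. Then for
$\mathscr S$-almost every $((X,d,\mu),\mathcal V)$,
\begin{enumerate}
\item $(X,d)$ is a geodesic space,
\item $\mu$ has no atom and has full support,
\item $\mu\otimes\mu$-almost every pair of points is joined by exactly one
geodesic.
\end{enumerate}
\end{thm}

\noindent{\bf Comments.}

\noindent{\bf 1.} Besides textbook facts, we quote three classical results, each
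stated where it is used: the Marcus--Schaeffer bijection, the asymptotic number
of maps of genus $g$, and the convergence of labeled plane trees to the Brownian
snake. We use no result of \cite{Mi}.

\medskip

\noindent{\bf 2.} The existence of limit points $\mathscr S$ is a by-product of
the proof; see the remark in Section \ref{sec:support}.

\medskip

\noindent{\bf 3.} Inserting a path changes the number of faces, so the argument
is suited to the Boltzmann laws of Theorem \ref{main}. We do not address the
versions with a fixed number of faces obtained in \cite{LG,Be16}.

\medskip

Throughout, $C$ denotes a positive constant that depends only on $g$ and may
change from line to line.

\section{Quadrangulations with one or two sources}

\subsection{The closure of a labeled map}

A \emph{labeled map} is a rooted map $\bm$ with an integer function $\ell$ on its
vertices, defined up to an additive constant, which varies by at most $1$ along
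each edge. A corner has the label of its vertex.

Let $\bm$ have genus $g$, $n\geq1$ edges, and numbered faces $f_1,\ldots,f_p$.
Only $p=1,2$ will occur. Inside $f_i$ place a new vertex $x_i$, called a
\emph{source}, with label $\ell(x_i)=\min_{f_i}\ell-1$. The \emph{successor}
$s(c)$ of a corner $c$ of $f_i$ is the first corner after $c$ with label
$\ell(c)-1$, or $x_i$ if there is none. Join every corner to its successor by an
arc and erase the edges of $\bm$. The result $\bq$ is the \emph{closure} of
$\bm$. We root it at the arc leaving the corner that precedes the root of $\bm$.

\begin{lmm}\label{closure}
\begin{enumerate}
\item[\rm(i)] The arcs can be drawn without crossings, and $\bq\in\bQ_g^n$.
\item[\rm(ii)] For every vertex $v$ of $\bq$ we have
$\ell(v)\leq\ell(x_i)+d_\bq(v,x_i)$, with equality if $v$ is incident to $f_i$.
\item[\rm(iii)] If $p=2$, the labeled map $\bm$ with its numbered faces is
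determined by $(\bq,x_1,x_2)$ and the \emph{delay} $\ell(x_1)-\ell(x_2)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Unroll a face, punctured at its source, onto the upper half-plane. The corners
become the integers, with periodic labels. Draw the arc from $j$ as a
half-circle, or as a vertical half-line if $s(j)$ is the source, in which case we
write $s(j)=\infty$. All labels in $[j,s(j))$ are at least $\ell(j)$. Hence
$j<j'<s(j)$ implies $s(j')\leq s(j)$, and the arcs do not cross.

According as $\ell(j+1)-\ell(j)$ is $-1$, $0$ or $1$, we have
$$s(j)=j+1,\qquad s(j)=s(j+1),\qquad\text{or}\qquad s(j)=s(s(j+1)).$$
The region adjacent to the segment $[j,j+1]$ is thus bounded by this segment and
by one, two or three arcs respectively. There are no other regions, since each
region lies just under a half-circle or just to the right of a vertical line,
and only one arc starts from each corner. The two sides of an edge of $\bm$ have
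opposite label increments, so erasing this edge merges two regions into a face
of degree $4$. Labels change by exactly $1$ along arcs, so $\bq$ is bipartite.
This proves (i). It also gives the inequality in (ii), and equality follows by
iterating $s$ from a corner of $v$ in $f_i$.

By (ii), $\ell=\min_i(\ell(x_i)+d_\bq(x_i,\cdot))$, so the data in (iii)
determine the labels up to a constant. Each face of $\bq$ contains exactly one
erased edge, which the labels locate. If the labels around the face are
$k,k-1,k,k-1$, it is the diagonal between the two corners labeled $k$. If they
are $k+1,k,k-1,k$, it runs along one of the two sides from $k+1$ to $k$, and the
orientation of the surface dictates which one. This recovers $\bm$. Its root is
given by the root of $\bq$, and the numbering of its faces by the sources.
\end{proof}

When $\bm$ has one face, we call its source $x$ and set $\ell(x)=0$, so that
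$\ell=d_\bq(x,\cdot)$. For corners $c,c'$ at vertices $v,v'$, we have the usual
bound
\begin{equation}\label{dist}
d_\bq(v,v')\leq\ell(c)+\ell(c')-2\min_{[c,c']}\ell+2 .
\end{equation}
Indeed, the chains of successors of $c$ and $c'$ both pass through the first
corner after $c'$ with label $\min_{[c,c']}\ell-1$, or through $x$ if there is no
such corner.

\subsection{Boltzmann measures on labeled maps}

The Marcus--Schaeffer theorem \cite[Corollary 2]{CMS} states that the closure,
followed by one of the two choices of orientation for the root, is a bijection
from pairs (labeled one-face map of genus $g$ with $n$ edges, sign) onto pairs
$(\bq,x)$ with $\bq\in\bQ_g^n$ and $x\in V(\bq)$. We also use the estimate of
Bender \& Canfield \cite{BC} (see \cite{CMS} for its form in terms of
quadrangulations): for some $C_g>0$,
\begin{equation}\label{BC}
|\bQ_g^n|\sim C_g\,12^n\,n^{5(g-1)/2}\qquad\text{as }n\to\infty .
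\end{equation}

Set $L=(a/\beta)^{1/4}$ and $t=e^{-1/L^4}/12$. From now on $L$ is large. The
\emph{weight} of a labeled map with $n$ edges, or of a quadrangulation with $n$
faces, is $t^n$. By (\ref{BC}),
\begin{equation}\label{sums}
Z:=\sum_{\bq\in\bQ_g}V_\bq^\nu\,t^n\geq C^{-1}L^{10g-6+4\nu},
\qquad\qquad \sum_{\bq\in\bQ_g}V_\bq^3\,t^n\leq CL^{10g+6}.
\end{equation}
Let $\PP$ be the probability under which $\bq$ has law $\QQ_g^{(\beta/a)}$ and,
given $\bq$, the vertices $x,y$ are independent and uniform. Let $\bm$ be the
labeled one-face map encoding $(\bq,x)$. With $V=n+2-2g$, we have
\begin{equation}\label{law}
\PP(\bm)=2V^{\nu-1}t^n/Z,\qquad\qquad \PP(\bm,y)=2V^{\nu-2}t^n/Z .
\end{equation}
Note that $V\geq2$, so that $n\leq(g+1)V$.

\section{Decomposition into links}

\subsection{Links}

A \emph{link} of length $r\geq0$ is an oriented path with $r$ edges, called its
\emph{spine}, with a label variation in $\{-1,0,1\}$ along each edge, and with a
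labeled plane tree (possibly a single vertex) grafted in the corner preceding
each of its $2r$ half-edges. Its \emph{increment} is the total label variation
along the spine. A link is a word whose letters are links of length $1$, so we
may speak of concatenations and prefixes. Weights are multiplicative under
concatenation.

A link of positive length is also a labeled plane tree, which we root at the
start of the tree preceding the first half-edge of the spine. This rooted tree
and the last vertex of the spine determine the link. Hence a labeled plane tree
with $N$ edges comes from at most $N$ links.

\begin{lmm}\label{links}
\begin{enumerate}
\item[\rm(i)] The total weight of all links lies between $C^{-1}L^2$ and $CL^2$.
\item[\rm(ii)] The links with any given increment have total weight at most $CL$.
\item[\rm(iii)] Call a link \emph{admissible} if its length is in $[L^2,2L^2]$
and the trees at the two ends of its spine are single vertices. For every integer
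$|j|\leq L$, the admissible links with increment $j$ have total weight at least
$C^{-1}L$.
\end{enumerate}
\end{lmm}

\begin{proof}
There are $3^N{\rm Cat}_N$ labeled plane trees with $N$ edges, so their total
weight is $T=2/(1+u)\leq2$, where $u=\sqrt{1-12t}\sim L^{-2}$. The links of
length $1$ have total weight $\theta=3tT^2=(1-u)/(1+u)$. Thus
$1-\theta\sim2L^{-2}$, which gives (i).

Let $S$ be the random walk with uniform steps in $\{-1,0,1\}$. The links of
length $r$ and increment $j$ weigh $\theta^r\,{\rm P}(S_r=j)$. By the local
limit theorem, ${\rm P}(S_r=j)$ is at most $Cr^{-1/2}$ for all $j$, and at least
$C^{-1}r^{-1/2}$ for $|j|\leq\sqrt r$. Summing over $r$ gives (ii) and (iii),
since the condition on the two end trees costs a factor $T^{-2}\geq1/4$.
\end{proof}

\subsection{Roughness}

Let $h\in(0,1)$. The \emph{roughness} $R_h(\bm)$ of a labeled one-face map, of
any genus, is the largest of the following three numbers:
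\begin{itemize}
\item $L^{-1}$ times the largest label difference between two corners at most
$hL^4$ steps apart along the contour,
\item $L^{-4}$ times the largest number of vertices whose labels lie in an
interval of length $2hL$,
\item $hL^{-2}$ times the largest length of a simple path in $\bm$.
\end{itemize}
It does not depend on the root. It applies in particular to links.

\begin{lmm}\label{subadd}
If $\bm$ is obtained from a one-face map with $E$ edges by replacing each edge
with a link, then one of these links has roughness at least $R_h(\bm)/(2E+1)$.
If $P'$ is a prefix of a link $P$, then $R_h(P')\leq3R_h(P)$.
\end{lmm}

\begin{proof}
The contour of $\bm$ is a cyclic concatenation of $2E$ contour intervals of the
links, so each of its intervals splits into at most $2E+1$ pieces of this kind.
Every vertex of $\bm$ belongs to a link. A link is attached to the rest of $\bm$
only at its two ends, so a simple path of $\bm$ meets it in at most two simple
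paths. This proves the first claim. For the second, $P'$ is a subtree of $P$
whose contour is made of two contour intervals of $P$.
\end{proof}

\begin{prp}\label{rough}
For every $\eps>0$, we have
$\displaystyle\lim_{h\to0}\limsup_{L\to\infty}\PP(R_h(\bm)>\eps)=0$.
\end{prp}

We deduce this from the following theorem of Chassaing \& Schaeffer \cite{CS};
see also \cite{LGM}. Take a uniform labeled plane tree with $N$ edges and root
label $0$. View the heights and the labels of its successive corners as functions
on $[0,1]$, by linear interpolation, and divide them by $(2N)^{1/2}$ and
$(8N/9)^{1/4}$ respectively. Then this pair converges in law, for the uniform
norm, to $(\mathbf e,Y)$. Here $\mathbf e$ is a normalized Brownian excursion
and, given $\mathbf e$, the process $Y$ is continuous and centered Gaussian, and
$Y_u-Y_v$ has variance $\mathbf e_u+\mathbf e_v-2\min_{[u,v]}\mathbf e$.

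\begin{proof}
\emph{Plane trees.} Let $\rho_N(\eps)$ be the proportion of labeled plane trees
with $N$ edges for which $R_h>\eps$, and set
$$\Sigma(\eps)=L^{-2}\sum_{N\geq1}N^{-1/2}e^{-N/L^4}\rho_N(\eps).$$
We claim that $\lim_{h\to0}\limsup_{L\to\infty}\Sigma(\eps)=0$. For $K>1$, the
terms with $N\notin[L^4/K,KL^4]$ contribute at most $CK^{-1/2}$. It is therefore
enough to see that $\rho_N(\eps)$ tends to $0$, uniformly in the remaining $N$,
as $L\to\infty$ and then $h\to0$. For the first and third numbers in the
definition of $R_h$, this follows from the tightness of the rescaled label and
height functions. The second is bounded by a constant times the largest mass
that the empirical measure of the rescaled corner labels gives to an interval of
length $O(h)$, with constants depending on $K$. This measure converges in law to
the occupation measure of $Y$, which has no atom by Fubini's theorem, because
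$Y_u\neq Y_v$ almost surely for $0<u<v<1$. The claim follows.

Since $3^N{\rm Cat}_N\leq C\,12^NN^{-3/2}$, formulas (\ref{sums}) and
(\ref{law}) give $\PP(R_h(\bm)>\eps)\leq C\Sigma(\eps)$ when $g=0$. We now
assume $g\geq1$.

\medskip

\noindent\emph{Links.} Call a link of positive length \emph{rough} if $R_h>\eps$,
and \emph{minimal} if it is rough and has no shorter rough prefix. Let $\pi$ be
the total weight of minimal links. The concatenations of a minimal link with an
arbitrary link are all distinct, and have $R_h>\eps/3$ by Lemma \ref{subadd}.
Viewing them as plane trees, we get from Lemma \ref{links}(i)
$$C^{-1}L^2\,\pi\leq\sum_{N\geq1}N\,3^N{\rm Cat}_N\,t^N\rho_N(\eps/3)
\leq CL^2\,\Sigma(\eps/3),$$
so $\pi\leq C\Sigma(\eps/3)$. Conversely, every rough link is a minimal link
followed by a link. By Lemma \ref{links}(i) and (ii), rough links have total
weight at most $C\pi L^2$, and those with a given increment have total weight at
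most $C\pi L$.

\medskip

\noindent\emph{Schemes.} Remove the leaves of $\bm$ repeatedly, and then erase
the vertices of degree $2$. What remains is the \emph{scheme} of $\bm$, a
one-face map of genus $g$ with all degrees at least $3$. By Euler's formula, a
scheme with $v$ vertices has $v-1+2g$ edges, and $v\leq4g-2$. In particular there
are finitely many schemes. The map $\bm$ is recovered from its scheme by
replacing each edge with a link and choosing one of the $2n$ half-edges as the
root. If $R_h(\bm)>12g\eps$, one of these links is rough, by Lemma \ref{subadd}.

Fix a scheme, an orientation of its edges, a spanning tree, and the edge that
carries a rough link. First choose the links on the at most $4g-3$ edges of the
spanning tree. They prescribe the increments of the other $2g$ links. The total
weight of all choices is therefore at most
$$C\pi\,(L^2)^{4g-3}L^{2g}=C\pi L^{10g-6}.$$
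The $2n$ choices of a root are compensated by the factor $V^{-1}$ in
(\ref{law}). With (\ref{sums}) we obtain
$\PP(R_h(\bm)>12g\eps)\leq C\pi\leq C\Sigma(\eps/3)$, which completes the proof.
\end{proof}

\section{Almost geodesics and delays}\label{sec:main}

For two points $x,y$ of a metric space and $\delta\geq0$, set
\begin{align*}
I_\delta(x,y)&=\{z:\ d(x,z)+d(z,y)\leq d(x,y)+\delta\},\\
w_\delta(x,y)&=\sup\big\{d(z_1,z_2)-|d(x,z_1)-d(x,z_2)|:\
z_1,z_2\in I_\delta(x,y)\big\}.
\end{align*}
If $\gamma,\gamma'$ are geodesics from $x$ to $y$, then
$d(\gamma(r),\gamma'(r))\leq w_0(x,y)$ for all $r$. So there is at most one
geodesic when $w_0(x,y)=0$. Our main estimate is the following.

\begin{prp}\label{key}
Let $\eps,h\in(0,1)$ and $0<\delta<\eps/4$. For $L\geq\max(8/\eps,1/\delta)$
large enough, and with $w$ computed in $\bq$,
$$\PP\big(w_{\delta L}(x,y)\geq\eps L,\ R_h(\bm)\leq\eps/8\big)
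\leq C\,\delta\,h^{-6}.$$
\end{prp}

Let $\mathcal A$ be the set of pairs $(\bm,y)$ for which this event holds.

\subsection{Inserting a link}

For each $(\bm,y)\in\mathcal A$, fix vertices $z_1,z_2\in I_{\delta L}(x,y)$ with
$$d_\bq(z_1,z_2)\geq|\ell(z_1)-\ell(z_2)|+\eps L .$$
This inequality shows that neither of them is $x$, so we can also fix corners
$c_1,c_2$ of $\bm$ at $z_1,z_2$. Let $k=\min(\ell(z_1),\ell(z_2))$.

By (\ref{dist}), each of the intervals $[c_1,c_2]$ and $[c_2,c_1]$ contains a
label at most $k+1-\eps L/2$. Each therefore contains a corner with label exactly
$k_0=\lfloor k+1-\eps L/2\rfloor$. Since $R_h(\bm)\leq\eps/8$, this corner and
the $\lfloor hL^4\rfloor$ next ones have labels within $\eps L/8$ of $k_0$. These
labels are at most $k-\eps L/4$, so this run of corners meets neither $c_1$ nor
$c_2$. We have thus found sets of corners $B_1\subset(c_1,c_2)$ and
$B_2\subset(c_2,c_1)$, each with at least $hL^4$ elements, such that
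\begin{equation}\label{low}
\ell(b_1),\ \ell(b_2)\leq k-\eps L/4\quad\text{and}\quad
|\ell(b_1)-\ell(b_2)|\leq L\qquad\text{for all }b_1\in B_1,\ b_2\in B_2 .
\end{equation}
In particular $\bm$ has $n\geq hL^4$ edges.

An \emph{insertion} is a tuple $(\bm,y,b_1,b_2,P)$, where
$(\bm,y)\in\mathcal A$, $b_1\in B_1$, $b_2\in B_2$, and $P$ is an admissible link
with increment $\ell(b_2)-\ell(b_1)$. Drawing $P$ from $b_1$ to $b_2$ inside the
face of $\bm$ gives a labeled map $\bm'$ of genus $g$, with the same root. It has
two faces, $f_1$ containing $c_1$ and $f_2$ containing $c_2$. Let $\bq'$ be its
closure, with sources $x_1,x_2$.

\begin{lmm}\label{tie}
For every insertion, $y$ is a vertex of $\bm$, hence of $\bq'$, and
$$\big|\,\ell(x_1)-\ell(x_2)+d_{\bq'}(y,x_1)-d_{\bq'}(y,x_2)\,\big|
\leq\delta L .$$
\end{lmm}

\begin{proof}
Let $i\in\{1,2\}$. The condition $z_i\in I_{\delta L}(x,y)$ reads
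\begin{equation}\label{almost}
\ell(z_i)+d_\bq(y,z_i)\leq\ell(y)+\delta L .
\end{equation}
Take a geodesic of $\bq$ from $y$ to $z_i$. By (\ref{almost}) and (\ref{low}),
each of its vertices $v$ satisfies
$$\ell(v)\geq\ell(y)-d_\bq(y,z_i)\geq k-\delta L>\max(\ell(b_1),\ell(b_2)).$$
In particular this geodesic avoids $x$, and so $y\neq x$. Each of its edges joins
a corner $c$ of $\bm$ to the corner $s(c)$. All labels in $[c,s(c)]$ are at least
$\ell(s(c))$, so this interval contains neither $b_1$ nor $b_2$. It is therefore
a contour interval of $\bm'$ as well, in which $s(c)$ is still the successor of
$c$. The whole geodesic thus survives in $\bq'$, and
$d_{\bq'}(y,z_i)\leq d_\bq(y,z_i)$.

Since $z_i$ is incident to $f_i$, Lemma \ref{closure}(ii) and (\ref{almost}) give
\begin{align*}
\ell(y)\leq\ell(x_i)+d_{\bq'}(y,x_i)
&\leq\ell(x_i)+d_{\bq'}(z_i,x_i)+d_{\bq'}(y,z_i)\\
&\leq\ell(z_i)+d_\bq(y,z_i)\leq\ell(y)+\delta L .
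\end{align*}
Subtracting these bounds for $i=1$ and $i=2$ proves the lemma.
\end{proof}

\subsection{Counting insertions}

We call $(\bq',x_1,x_2,y)$ the \emph{outcome} of the insertion.

\begin{lmm}\label{mult}
At most $C\delta h^{-2}L^5$ insertions have a given outcome.
\end{lmm}

\begin{proof}
By Lemma \ref{tie}, the outcome leaves at most $2\delta L+1\leq3\delta L$ values
for the delay. By Lemma \ref{closure}(iii), it leaves at most as many
possibilities for $\bm'$.

Fix such a map $\bm'$. The insertion is determined by the two half-edges of the
spine of $P$ that leave $b_1$ and $b_2$. Indeed, $P$ carries no tree at its ends,
so detaching these half-edges from their origins restores $\bm$, $b_1$, $b_2$
and $P$. As $\bm$ is connected, both half-edges lie on a cycle of $\bm'$.

It remains to count the edges of $\bm'$ that lie on a cycle, and we may assume
that $\bm'$ comes from at least one insertion. A simple cycle of $\bm'$ is
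either a cycle of $\bm$, or the union of the spine of $P$ and a simple path of
$\bm$. Simple paths of $\bm$ have length at most $L^2/h$, because
$R_h(\bm)\leq1$, and the spine has length at most $2L^2$. So every simple cycle
has length at most $3L^2/h$. By Euler's formula a spanning tree of $\bm'$ has
$2g+1$ fundamental cycles, and they cover all edges lying on a cycle. This leaves
at most $(CL^2/h)^2$ choices for the two half-edges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $W$ be the sum of the weights of $\bm$ over all $(\bm,y)\in\mathcal A$. Give
each insertion the product of the weights of $\bm$ and $P$, which is also the
weight of $\bq'$. We estimate the total weight of insertions from below by
(\ref{low}) and Lemma \ref{links}(iii), and from above by Lemma \ref{mult} and
(\ref{sums}):
$$W\cdot(hL^4)^2\cdot C^{-1}L\ \leq\ C\delta h^{-2}L^5
\sum_{\bq'\in\bQ_g}V_{\bq'}^3\,t^{n'}\ \leq\ C\delta h^{-2}L^{10g+11},$$
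where $n'$ is the number of faces of $\bq'$. Hence
$W\leq C\delta h^{-4}L^{10g+2}$. On $\mathcal A$ we have $V\geq hL^4/(g+1)$, so
(\ref{sums}) and (\ref{law}) give $\PP(\bm,y)\leq Ch^{-2}L^{-10g-2}\,t^n$, both
for $\nu=0$ and for $\nu=2$. Summing over $\mathcal A$ concludes the proof.
\end{proof}

\section{Metric properties of the scaling limits}

We now prove Theorem \ref{main}, letting $L\to\infty$ along the given sequence.
Multiplying distances and volumes by constants does not affect the statement. By
Skorokhod's theorem, we may thus assume that the maps $\bm_L$ and their closures
$\bq_L$ are defined on one probability space, and that almost surely
$$(X_L,d,\mu_L):=L^{-1}\X_{\bq_L}\longrightarrow(X,d,\mu),\qquad
L^{-4}V_{\bq_L}\longrightarrow\mathcal V\in(0,\infty).$$
For each realization we embed all these spaces in one compact space, where
$X_L\to X$ for the Hausdorff distance and $\mu_L\to\mu$ weakly.

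The space $X_L$ is within Gromov--Hausdorff distance $1/L$ of the metric graph
obtained by giving length $1/L$ to the edges of $\bq_L$. A compact limit of
geodesic spaces is geodesic \cite[Theorem 7.5.1]{BBI}, which gives property 1.

\subsection{Diffuseness and support of $\mu$}\label{sec:support}

Fix $\eps>0$. By Proposition \ref{rough} and Fatou's lemma, there is almost
surely an $h>0$ such that $R_h(\bm_L)\leq\eps$ for infinitely many $L$. We
restrict attention to these $L$. Let $z\in X$, and choose $z_L\in X_L$ converging
to $z$.

The labels in the ball of $\bq_L$ with center $z_L$ and radius $hL$ lie in an
interval of length $2hL$. This ball therefore has at most $\eps L^4+1$ vertices,
counting the source. In the limit, $\mu(B(z,h/2))\leq\eps/\mathcal V$.

Next, start from a corner of $z_L$, or of a neighbor of $z_L$ if $z_L$ is the
source, and follow the contour of $\bm_L$ for
$j=\min(\lfloor hL^4\rfloor,2n)$ steps. We traverse at least $j/2$ distinct
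edges. They form a connected subgraph with at most $2g$ independent cycles, so we
visit at least $j/2-2g$ vertices. By (\ref{dist}), all of these are within graph
distance $2\eps L+3$ of $z_L$. In the limit, the closed ball of center $z$ and
radius $3\eps$ has mass at least $\min(h/(2\mathcal V),1)>0$.

Both conclusions hold for all $z\in X$ simultaneously. Letting $\eps\to0$ along a
sequence gives property 2.

\medskip

\noindent{\bf Remark.} When $R_h(\bm)\leq\eps$, cutting the contour into
intervals of $\lfloor hL^4\rfloor$ steps shows in the same way that $V(\bq)$ is
covered by $2n/\lfloor hL^4\rfloor+1$ balls of radius $2\eps L+3$. As $n/L^4$ is
tight in $(0,\infty)$ by (\ref{BC}), Proposition \ref{rough} and Gromov's
compactness criterion show that limit points $\mathscr S$ exist along every
sequence $a\to\infty$.

\subsection{Uniqueness of geodesics}

Fix $\eps\in(0,1)$, and let $U_L(\delta)$ be the $\mu_L\otimes\mu_L$-measure of
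the set of pairs $(x,y)$ such that $w_\delta(x,y)\geq\eps$ in $X_L$. By
Proposition \ref{key}, for $h\in(0,1)$ and $0<\delta<\eps/4$,
$$\limsup_{L\to\infty}\mathbb E[U_L(\delta)]
\leq\limsup_{L\to\infty}\PP\big(R_h(\bm)>\eps/8\big)+C\delta h^{-6}.$$
Let $\delta\to0$ and then $h\to0$. Proposition \ref{rough} and Fatou's lemma give
\begin{equation}\label{final}
\inf_{\delta>0}\ \liminf_{L\to\infty}U_L(\delta)=0\qquad\text{almost surely.}
\end{equation}

Now fix a realization and $\delta>0$. The function $w_0$ is upper semicontinuous
on $X^2$, hence measurable. Suppose that $w_0(x,y)>\eps$ in $X$, as witnessed by
$z_1,z_2\in I_0(x,y)$, and that $(x_L,y_L)\in X_L^2$ converges to $(x,y)$.
Approximating $z_1,z_2$ by points of $X_L$ shows that
$w_\delta(x_L,y_L)\geq\eps$ in $X_L$ for all large $L$. We can realize the weak
convergence $\mu_L\otimes\mu_L\to\mu\otimes\mu$ by almost surely convergent
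pairs, so Fatou's lemma yields
$$(\mu\otimes\mu)(w_0>\eps)\leq\liminf_{L\to\infty}U_L(\delta).$$
By (\ref{final}), the left-hand side vanishes almost surely. Letting $\eps\to0$
along a sequence, we conclude that $w_0(x,y)=0$ for $\mu\otimes\mu$-almost every
$(x,y)$. Such a pair is joined by at most one geodesic, and by property 1 it is
joined by exactly one. This proves property 3 and Theorem \ref{main}.
\hfill$\square$

\end{document}
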